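# Calibration-free three-dimensional mapping of electric fields and doping within semiconductor devices

Claude

*Autonomous unpublished manuscript*

**A color center inside a silicon carbide device can signal the voltage at which the depletion zone reaches it. Scheller et al. converted one such threshold into one doping value for a planar, uniformly doped diode, and obtained electric fields from Stark coefficients calibrated against simulations. Here we show, within the depletion approximation, that a map of thresholds determines the bias-induced field vector throughout a junction of any shape, and the doping wherever the depletion front has passed. No Stark coefficient, built-in voltage or doping model is needed. Our main result is a sharp error bound. If the thresholds are known to within $\delta$, the relative root-mean-square field error at bias $V$ is at most $\delta/V$ times the square root of a capacitance ratio. This holds for arbitrarily rough doping, and for a fully depleted layer no evaluation of the same data can guarantee a smaller error. The work is theoretical and reports no new measurement or simulation.**

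The blocking behavior of a power device depends on how dopants shape the electric field in its interior. Silicon vacancy ($V_{Si}$) centers in 4H-SiC give optical access to this region. A center in neutral material is screened from the applied bias, and its Stark shift sets in when the depletion front arrives [1]. Scheller et al. [2] measured this threshold voltage $U$ for a center at distance $x$ from the junction of a *pin*-diode and evaluated

$$N_D=\frac{2\epsilon\,(U+V_{bi})}{e\,x^2}, \tag{1}$$

where $\epsilon$ is the permittivity and $V_{bi}$ the built-in voltage. They found $N_D=(8.7\pm2.2)\times10^{14}\ \mathrm{cm^{-3}}$ and used the corresponding simulated field to calibrate the Stark shift. Eq. (1) requires a planar junction and uniform doping. Across the allowed dopings and their two centers, the fitted dipole moment ranges in magnitude from 3.45 to 6.69 GHz/(MV/m).

Other experiments have reached more complex geometries. Steidl et al. traced a depletion boundary with single centers and compared it with a simulation [3]. Yamazaki et al. measured fields up to 2.3 MV/cm in an edge termination, with Stark coefficients calibrated against simulated fields [4]. In a lateral diode, Schwarberg et al. found fields 224% above and 41% below the simulated values [5]. In radiation detectors, doping has been inferred by matching model profiles to images of the undepleted volume [6] and from the capacitances of individual pixels [7].

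In mathematics, Lewy showed that an obstacle can be reconstructed from a family of its contact sets [8]. Ross and Witt Nyström recovered the permeability of a Hele-Shaw cell from a smooth family of fronts [9]. Cârstea et al. proved uniqueness of an obstacle from boundary data by integrating linearized solutions [10]. For a one-sided junction, the reconstruction formula below is a version of these results, which concern exact data. Measured fronts are noisy, and the doping depends on their velocity, so exact recovery does not imply a usable method.

We show here that the reconstruction is stable, with an error linear in the measurement error and an optimal constant. We also include junctions that deplete on both sides. To our knowledge, no such guarantee has been given for fields or doping obtained from depletion fronts.

Consider a two-terminal device $D$ with known electrodes and permittivity, and an unknown bounded fixed charge density $\rho=e(N_D-N_A)$. Let $\psi_V$ be the band bending at reverse bias $V$, so that $\mathbf E=\nabla\psi_V$. It equals $0$ on the cathode and $V+V_{bi}$ on the anode. The depletion approximation reads

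$$\nabla\cdot(\epsilon\nabla\psi_V)=\rho-en+ep,\qquad 0\le\psi_V\le V+V_{bi}. \tag{2}$$

Electrons ($n\ge0$) occur only where $\psi_V=0$, and holes ($p\geq0$) only where $\psi_V=V+V_{bi}$. These two sets form the neutral region $Z_V$, which shrinks as $V$ grows (see SI1).

The threshold map $U(\mathbf r)$ is the largest bias at which $\mathbf r$ is neutral. It is set to zero in the zero-bias depletion zone and capped at the end $V_m$ of the sweep. Thus $Z_v=\{U\ge v\}$ for $0<v\le V_m$. A center can sample $U$ through the onset of its Stark shift or through its linewidth narrowing [2,3].

Let $h_v$ be the weighting potential [11] of the depletion zone at bias $v$. It solves $\nabla\cdot(\epsilon\nabla h_v)=0$ in that zone and equals 1 on the neutral *p*-side and 0 on the neutral *n*-side. The associated capacitance is $C(v)=\int_D\nabla h_v\cdot\epsilon\nabla h_v$. Both follow from $U$ and the geometry. In SI2 we prove

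$$\Delta\mathbf E:=\mathbf E(V)-\mathbf E(0)=\nabla\Phi,\qquad \Phi:=\psi_V-\psi_0=\int_0^V h_v\,dv. \tag{3}$$

In material that is neutral at zero bias, $\Delta\mathbf E$ is the total field. Gauss's law then gives the swept charge density

$$\sigma:=\nabla\cdot(\epsilon\,\Delta\mathbf E)=\begin{cases}\rho&\text{in } Z_0\setminus Z_V,\\ 0&\text{elsewhere.}\end{cases} \tag{4}$$

In the swept region, $|\sigma|/e$ is both the net doping and the free carrier concentration before depletion. Eq. (3) yields all three field components, whatever the orientation of the sensors.

Now let $\tilde U$ be a measured map with $|\tilde U-U|\le\delta$. The errors may be correlated, discontinuous or systematic. For example, suppose that $U$ has Lipschitz constant $\Lambda$, and that each point is assigned the threshold of a center within distance $s$, measured to $\pm\delta_V$. Then $\delta=\delta_V+\Lambda s$.

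We assume that some layer separating the two sides is known to be depleted at zero bias. We set $\tilde U=0$ there and denote the capacitance of this layer by $C_*$. A tilde marks quantities computed from $\tilde U$ through Eqs. (3) and (4), and $\|\mathbf F\|_\epsilon^2=\int_D\mathbf F\cdot\epsilon\mathbf F$. Our main result, proved in SI3, is that for $V+\delta\le V_m$

$$\boxed{\;\|\Delta\tilde{\mathbf E}-\Delta\mathbf E\|_\epsilon\le\delta\,\sqrt{C_*-C(V+\delta)}\;} \tag{5}$$

and consequently

$$\frac{\|\Delta\tilde{\mathbf E}-\Delta\mathbf E\|_\epsilon}{\|\Delta\mathbf E\|_\epsilon}\le\frac{\delta}{V}\sqrt{\frac{C_*-C(V+\delta)}{C(V)}}. \tag{6}$$

These inequalities hold for errors of any size and require no smoothness of the doping or the fronts. The reason is that errors made at well-separated voltages produce mutually orthogonal fields, which limits their accumulation.

The constant in Eq. (5) cannot be improved. For every device and every $0<b\le V-2\delta$, we construct in SI4 a second device that is compatible with the same measured map. Any method using only that map must therefore make an error of at least

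$$\delta\,\sqrt{C(b)-C(V-2\delta)} \tag{7}$$

on one of the two. Suppose that the zero-bias zone is known and the layer is fully depleted at $V-2\delta$. Then Eq. (7) tends to the right side of Eq. (5) as $b\to0$, in every geometry.

The doping is recovered with a linear error as well. Let $\sigma_\ell$ be the average of $\sigma$ over a ball of radius $\ell$. On the set of points whose ball lies in $D$,

$$\|\tilde\sigma_\ell-\sigma_\ell\|_{L^2}\le\frac{3\delta}{2\ell}\sqrt{\epsilon_{\max}\,[C_*-C(V+\delta)]}. \tag{8}$$

For a one-sided junction, where the anode is a metal or a $p^{++}$-region, there are also pointwise bounds (see SI5):

$$|\tilde\Phi-\Phi|\le\delta\,h_{V+\delta}\le\delta,\qquad |\Delta\tilde{\mathbf E}_\ell(\mathbf r)-\Delta\mathbf E(\mathbf r)|\le\sqrt{\frac{9\,eN_{\max}\,\delta}{8\,\epsilon}}. \tag{9}$$

In the second bound, the reconstructed field is averaged over a ball of radius $\ell=\sqrt{8\epsilon\delta/(eN_{\max})}$ around $\mathbf r$. The ball must lie in $D$, with constant scalar $\epsilon$ and doping at most $N_{\max}$.

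To illustrate the size of these bounds, take the diode of Ref. [2] at 30 V (see SI7). A map with the reported uncertainties, $\delta_V=0.4$ V and $s=0.25\ \mu$m, would fix the field to better than 10% without any Stark calibration. This presupposes a denser array of centers than was measured there, and Eq. (8) is not yet informative at that accuracy. A map with $\delta=0.1$ V would give 0.5% for the field and 12% for the doping at 1 µm resolution.

The single published threshold already has a consequence. For a planar layer of thickness $L$ with any doping profile, Eq. (3) gives

$$\frac{V-U(x)}{L}\le E(x,V)\le\frac{V-U(x)}{x}\qquad (V>U(x)>0). \tag{10}$$

The macroscopic field at center $V_{Si\,2}$ of Ref. [2] therefore lies between 6.6 and 11.3 MV/m at 30 V. With the first-principles Stark coefficients of that work, the optical shift could be at most 109 GHz, whereas the fit to the measurement gives about 168 GHz. Within the model, no depth-dependent doping profile can explain this discrepancy.

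The results have limits. Eq. (2) assumes that the fixed charge does not depend on bias and that every neutral region stays in equilibrium with its contact. This excludes floating islands, avalanche conditions and the slow trap charging discussed in Ref. [5]. The doping inside the zero-bias depletion zone is not recovered. Real fronts also have a thermal width. For one-sided junctions we show in SI6 that the resulting threshold error corresponds to a displacement of order one Debye length, up to a logarithmic factor.

In conclusion, depletion thresholds determine the three-dimensional field and doping of a junction with explicit errors that are linear in the measurement error, and the field bound is optimal. The reconstruction needs only solutions of the Laplace equation. Since it does not use the size of the Stark shift, it can also calibrate each center in place for later measurements outside the blocking regime.

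**Data availability**

No new data were generated. The numerical examples are direct evaluations of the formulas with parameters from Ref. [2].

# Supplementary Information

## SI1. Model and Growth of the Depletion Zone

Let $D\subset\mathbb R^3$ be a bounded connected Lipschitz domain. The anode and cathode are separated boundary pieces of positive area, and the remaining boundary carries no flux. The permittivity is a piecewise constant, symmetric, positive definite matrix, and $V_{bi}>0$. Insulating parts of $D$ are assumed to satisfy $0<\psi_0<V_{bi}$, so they belong to the zero-bias depletion zone.

Let $H$ be the Hilbert space of $H^1(D)$ functions vanishing on the cathode, with

$$a(f,g)=\int_D\nabla f\cdot\epsilon\nabla g,\qquad \|f\|^2=a(f,f).$$

Eq. (2) is a double obstacle problem. We use the following standard facts [12]. It has a unique solution, which is continuous in $D$ and locally $W^{2,q}$, for every finite $q$, where $\epsilon$ is constant. For all $\chi\in H^1(D)$ vanishing on both contacts,

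$$a(\psi_V,\chi)=\int_D(en_V-ep_V-\rho)\,\chi. \tag{S1}$$

Here $en_V=\rho\ge0$ almost everywhere on $Z_V^n=\{\psi_V=0\}$, and $ep_V=-\rho\ge0$ almost everywhere on $Z^p_V=\{\psi_V=V+V_{bi}\}$. Each density vanishes elsewhere.

Let $V<V'$, and mark quantities at $V'$ by a prime. Testing with $\chi=(\psi-\psi')^+$ gives

$$\|\chi\|^2=e\int(n-n'-p+p')\chi.$$

Where $\chi>0$, we have $\psi>0$ and $\psi'<V'+V_{bi}$, so $n=p'=0$. The integral is thus nonpositive, and $\chi=0$. The same argument applied to $V+V_{bi}-\psi_V$ yields

$$0\le\psi_{V'}-\psi_V\le V'-V. \tag{S2}$$

Both neutral sets therefore shrink with $V$. Since $\psi_V(\mathbf r)$ is continuous in $V$, we have $Z_v=\{U\ge v\}$ for $0<v\le V_m$.

## SI2. Reconstruction of the Field from the Threshold Map

Divide $D$ into a *p*-side containing $Z_0^p$ and an *n*-side containing $Z_0^n$, by a surface inside the known depleted layer. For a measurable set $Z$, define:

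- $\mathcal A(Z)$, the set of $f\in H$ that equal 1 on the anode, 1 almost everywhere on the *p*-part of $Z$, and 0 almost everywhere on its *n*-part;
- $X(Z)$, the closed subspace of $f\in H$ that vanish on the anode and almost everywhere on $Z$;
- $\Pi_Z$, the orthogonal projection of $H$ onto $X(Z)$.

For any $g\in\mathcal A(Z)$ we have $\mathcal A(Z)=g+X(Z)$. Its element of least norm is the weighting potential,

$$h[Z]=(1-\Pi_Z)\,g,\qquad C[Z]=\|h[Z]\|^2. \tag{S3}$$

By Pythagoras,

$$\|f-h[Z]\|^2=\|f\|^2-C[Z]\qquad\text{for } f\in\mathcal A(Z). \tag{S4}$$

We write $h_v=h[Z_v]$ and $C(v)=C[Z_v]$. These exist because $\psi_0/V_{bi}\in\mathcal A(Z_v)$.

Put $w=(\psi_{V'}-\psi_V)/(V'-V)$. By Eq. (S2), $0\le w\le1$ and $w\in\mathcal A(Z_{V'})$. Test Eq. (S1) at both voltages with $w-h_V$. This function vanishes on $Z_{V'}$, so the terms containing $n'$ and $p'$ drop out:

$$(V'-V)\,a(w,w-h_V)=-e\int n\,w-e\int p\,(1-w)\le0.$$

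Hence $\|w\|^2\le C(V)$ by Cauchy–Schwarz, and Eq. (S4) gives

$$\|w-h_{V'}\|^2\le C(V)-C(V').$$

Eq. (S4) gives the same bound for $\|h_v-h_{V'}\|^2$ when $V\le v\le V'$. Divide $[0,V]$ into $M$ equal steps with endpoints $v_j$ and sum:

$$\Big\|\psi_V-\psi_0-\int_0^Vh_v\,dv\Big\|\le\frac{2V}{M}\sum_{j=1}^M\sqrt{C(v_{j-1})-C(v_j)}\le2V\sqrt{\frac{C(0)}{M}}.$$

Letting $M\to\infty$ proves Eq. (3). Eq. (4) follows from Eq. (S1), since the net charge density is $\rho$ outside $Z_V$ and zero inside.

## SI3. Error of the Reconstructed Field and Doping

Let $Z_*$ be the complement of the known depleted layer, and let $g=h[Z_*]$, so that $\|g\|^2=C_*$. For $v>0$, let $\Pi_v$ and $\tilde\Pi_v$ be the projections belonging to $Z_v$ and $\tilde Z_v=\{\tilde U\ge v\}$. For $v\le0$ we use the convention $Z_v=Z_*$ and $\Pi_v=\Pi_*:=\Pi_{Z_*}$.

The hypothesis $|\tilde U-U|\le\delta$ implies

$$Z_{v+\delta}\subset\tilde Z_v\subset Z_{v-\delta}\qquad(0<v\le V). \tag{S5}$$

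A smaller set has a larger space $X(Z)$. As quadratic forms, therefore,

$$\Pi_{v-\delta}\le\tilde\Pi_v\le\Pi_{v+\delta}. \tag{S6}$$

All these sets lie in $Z_*$, so the same $g$ can be used in Eq. (S3) for each of them. It follows that

$$\tilde\Phi-\Phi=-Tg,\qquad T=\int_0^V(\tilde\Pi_v-\Pi_v)\,dv.$$

The operator $T$ is self-adjoint. We integrate Eq. (S6), as in the comparison of operators through their spectral projections [13]. With the projection $Q=\Pi_{V+\delta}-\Pi_*$, the integrals telescope:

$$T\le\int_V^{V+\delta}\Pi_v\,dv-\int_0^\delta\Pi_v\,dv\le\delta Q,$$

$$-T\le\int_{V-\delta}^{V}\Pi_v\,dv-\int_{-\delta}^0\Pi_v\,dv\le\delta Q.$$

Thus the operator norm of $T$ is at most $\delta$. Both $\tilde\Pi_v-\Pi_*$ and $\Pi_v-\Pi_*$ project onto subspaces of the range of $Q$, so $T=TQ$. Finally, $Qg=g-h_{V+\delta}$, and Eq. (S4) gives

$$\|\tilde\Phi-\Phi\|=\|TQg\|\le\delta\,\|Qg\|=\delta\sqrt{C_*-C(V+\delta)}.$$

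This is Eq. (5). Since $\Phi/V\in\mathcal A(Z_V)$, we have $\|\Phi\|^2\ge V^2C(V)$, which gives Eq. (6).

For the doping, extend $\mathbf F=\epsilon\nabla(\tilde\Phi-\Phi)$ by zero outside $D$, and let $k_\ell$ be the normalized indicator of a ball of radius $\ell$. Wherever the ball lies in $D$,

$$\tilde\sigma_\ell-\sigma_\ell=\sum_j\partial_jk_\ell*F_j.$$

The Fourier transform of $\nabla k_\ell$ at wave number $\xi$ has modulus

$$\frac3\ell\,\Big|\frac12\int_{-1}^1\mu\sin(\xi\ell\mu)\,d\mu\Big|\le\frac{3}{2\ell}.$$

Also $\|\mathbf F\|_{L^2}\le\sqrt{\epsilon_{\max}}\,\|\tilde\Phi-\Phi\|$, where $\epsilon_{\max}$ is the largest eigenvalue of $\epsilon$. Plancherel's theorem gives Eq. (8).

## SI4. Optimality of the Error Bound

Fix a device and $b>0$, and put $\kappa=1+2\delta/b$. Define a second device by multiplying $\rho$ by $\kappa$ on $Z_0\setminus Z_b$, and call its fixed charge $\hat\rho$. Its solution is

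$$\hat\psi_V=\psi_t+(\kappa-1)\,(\psi_{\min(t,b)}-\psi_0),\qquad t=\max(V/\kappa,\;V-2\delta).$$

To verify this, note that $t+(\kappa-1)\min(t,b)=V$, so the boundary values are correct. By Eq. (S2), $0\le\hat\psi_V\le V+V_{bi}$, with equality exactly on $Z_t^n$ and $Z_t^p$, respectively. By Eq. (4), the net charge is $\hat\rho$ outside $Z_t$ and zero inside. Since $\hat\rho$ has the sign of $\rho$, the carrier densities are nonnegative, and Eq. (2) holds.

The thresholds satisfy $U\le\hat U\le U+2\delta$. The map $(U+\hat U)/2$ is therefore within $\delta$ of both devices. For $V\ge b+2\delta$,

$$\hat\Phi-\Phi=\frac{2\delta}{b}\int_0^bh_v\,dv-\int_{V-2\delta}^Vh_v\,dv.$$

Apply the projection $R=\Pi_{V-2\delta}-\Pi_b$. By Eq. (S3), $Rh_v=Rg$ for $v\le b$ and $Rh_v=0$ for $v\ge V-2\delta$. Hence

$$\|\hat\Phi-\Phi\|\ge2\delta\,\|Rg\|=2\delta\sqrt{C(b)-C(V-2\delta)}.$$

Any estimate is at least half this distance from one of the two fields, which proves Eq. (7).

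If the zero-bias zone is known, take $Z_*=\{U>0\}=\bigcup_{b>0}Z_b$. Then $X(Z_*)=\bigcap_{b>0}X(Z_b)$, so $\Pi_b\to\Pi_*$ strongly and $C(b)\to C_*$. If the layer is fully depleted at $V-2\delta$, then $C(V-2\delta)=C(V+\delta)$, and the second device has this capacitance at $V+\delta$ too. The upper and lower bounds then agree in the limit $b\to0$. This limit allows arbitrarily high doping in a thin shell. For finite $b$, the doping changes only by the factor $\kappa$.

## SI5. Pointwise Bounds for One-Sided Junctions

For a one-sided junction the *p*-side of $D$ is empty, so $h[Z]=0$ on $Z$. Truncation to $[0,1]$ does not increase the norm, so $0\le h[Z]\le1$.

If $Z'\subset Z$, then $\chi=(h[Z]-h[Z'])^+$ lies in $X(Z)\subset X(Z')$. It is orthogonal to both potentials, so $\|\chi\|^2=a(h[Z]-h[Z'],\chi)=0$. Thus $h[Z]\le h[Z']$.

With the convention of SI3, Eq. (S5) now gives $h_{v-\delta}\le\tilde h_v\le h_{v+\delta}$. Integration yields, almost everywhere,

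$$-\delta\,h_V\le\tilde\Phi-\Phi\le\delta\,h_{V+\delta},$$

which proves the first part of Eq. (9).

By the divergence theorem, the component of $\Delta\tilde{\mathbf E}_\ell-\Delta\mathbf E_\ell$ along any direction is at most $(3/\ell)\,\delta\,\langle|\cos\theta|\rangle=3\delta/(2\ell)$.

It remains to bound the effect of averaging. Let $G$ be the radial function supported in the ball whose Laplacian is $k_\ell$ minus a unit point source. Then

$$\Delta\mathbf E_\ell-\Delta\mathbf E=\nabla G*\nabla^2\Phi,\qquad|\nabla G|=\frac{1}{4\pi}\Big(\frac1{r^2}-\frac r{\ell^3}\Big).$$

Each component of $\nabla G$ has integral zero and absolute integral $3\ell/8$. By Eq. (4), $|\nabla^2\Phi-f/2|\le f/2$ with $f=eN_{\max}/\epsilon$. The averaging error is therefore at most $3f\ell/16$. Choosing $\ell=\sqrt{8\delta/f}$ and adding the two errors proves the second part of Eq. (9).

## SI6. Effect of the Thermal Width of the Front

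Consider a one-sided junction with constant scalar $\epsilon$ and $0<N_{\min}\le N_D\le N_c$, where $N_c$ is the electron density at the cathode. Let $\psi^T$ solve Poisson's equation with the same boundary values as $\psi$, and with

$$n^T=N_c\exp(-\psi^T/V_T),\qquad V_T=k_BT/e.$$

Let $z$ solve $-\epsilon\nabla^2z=eN_c$ with $z=0$ on the contacts and no flux elsewhere. Assume $z_m=\max z\ge V_T$, and define

$$\eta=V_T\Big(1+\ln\frac{z_m}{V_T}\Big),\qquad \ell_T=\sqrt{\frac{24\,\epsilon\,\eta}{eN_{\min}}}.$$

**Potential.** A standard penalization argument [12] gives

$$\psi\le\psi^T\le\psi+\eta. \tag{S7}$$

Indeed, testing with $(-\psi^T)^+$ shows $\psi^T\ge0$, because $n^T\ge N_D$ where $\psi^T<0$. Testing with $(\psi-\psi^T)^+$ then gives the lower bound, because $n=0$ where this function is positive. Finally, take

$$\chi=\big(\psi^T-\psi-V_T\ln(z_m/V_T)-V_Tz/z_m\big)^+.$$

Where $\chi>0$, we have $n^T\le N_cV_T/z_m$. Hence $\|\chi\|^2=e\int(n^T-n-N_cV_T/z_m)\chi\le0$, which gives the upper bound.

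**Threshold.** Suppose that a center at $\mathbf r$ switches at a bias $V$ at which

$$N_c\exp(-\eta/V_T)\le n^T(\mathbf r)<N_{\min}/2. \tag{S8}$$

The switching level may be unknown and may differ between centers. Suppose also that the closed ball $B$ of radius $\ell_T$ around $\mathbf r$ lies in $D$, and that on $B$ the map $U$ is $\Lambda$-Lipschitz with $0<U<V_m$. Then

$$|V-U(\mathbf r)|\le\Lambda\,\ell_T. \tag{S9}$$

To exclude late switching, take $v=U(\mathbf r)+t$ with $0<t\le\Lambda\ell_T$. The open ball of radius $t/\Lambda$ is depleted. On it, Eq. (3) and the monotonicity of $h_v$ give $\psi_v\le(v-U)h_v\le2t\,h_v$. By Poisson's equation, the mean of $\psi_v$ on a sphere of radius $r<t/\Lambda$ is at least $eN_{\min}r^2/(6\epsilon)$. Since $h_v$ is harmonic there,

$$h_v(\mathbf r)\ge\frac{eN_{\min}\,t}{12\,\epsilon\Lambda^2}.$$

Integrating over $t$ gives $\psi_v(\mathbf r)\ge\eta$ at $t=\Lambda\ell_T$, with strict inequality at larger bias. By Eq. (S7), switching at such a bias would violate the lower bound in Eq. (S8).

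To exclude early switching, we use Caffarelli's nondegeneracy argument [14]. If $V<U(\mathbf r)-\Lambda\ell_T$, then $\psi=0$ and $\psi^T\le\eta$ on $B$. Put $\psi_1=V_T\ln(2N_c/N_{\min})>0$. The function

$$\psi^T(\mathbf y)-\frac{eN_{\min}}{12\epsilon}|\mathbf y-\mathbf r|^2$$

is subharmonic on $B\cap\{\psi^T>\psi_1\}$, and by Eq. (S8) it exceeds $\psi_1$ at $\mathbf r$. It is at most $\psi_1$ where $\psi^T=\psi_1$, and at most $\eta-2\eta<0$ on $\partial B$. This contradicts the maximum principle and proves Eq. (S9).

Thermal broadening thus adds at most $\Lambda\ell_T$ to $\delta$ and changes $\Phi$ by at most $\eta$. For the diode of Ref. [2], with $N_c=10^{18}\ \mathrm{cm^{-3}}$ and complete ionization assumed, $\eta=7$ mV and $\ell_T=0.33\ \mu$m at 5 K. This worst-case value covers switching levels spanning four decades. At room temperature, $\ell_T=2.2\ \mu$m, which is too large to be useful for so thin a layer. The percentages in the main text refer to Eq. (2) and do not include this term.

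## SI7. Application to the Planar pin-Diode

For a planar one-sided junction with depletion width $W(v)$, we have $h_v(x)=(1-x/W(v))^+$. At a point with $U(x)>0$, Eqs. (3) and (4) give the field magnitude and the doping as

$$E(x,V)=\int_{U(x)}^V\frac{dv}{W(v)},\qquad N_D(x)=\frac{\epsilon\,U'(x)}{e\,x}.$$

Since $x\le W(v)\le L$, Eq. (10) follows. By comparison, Eq. (1) returns the weighted mean $2x^{-2}\int_0^xyN_D(y)\,dy$ over the whole depletion zone.

Ref. [2] reports $L=4.1\ \mu$m and, for $V_{Si\,2}$, $x=2.71\pm0.25\ \mu$m and $U=2.6\pm0.4$ V. Taking these uncertainties as bounds, Eq. (10) at 30 V gives $27.0/4.1=6.6$ MV/m and $27.8/2.46=11.3$ MV/m. With the local-field factor 4.01 of Ref. [2], the upper value becomes 45.3 MV/m. The first-principles coefficients of that work then allow a shift of at most

$$1.83\times45.3+\tfrac12\times0.0254\times45.3^2\approx109\ \mathrm{GHz}.$$

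The fit in Table (SI) 1(b) of Ref. [2], evaluated at the field assigned there to 30 V, represents a measured shift of

$$5.59\times28.04+\tfrac12\times0.03\times28.04^2-0.67\approx168\ \mathrm{GHz}.$$

For the projected errors, note that center $V_{Si\,1}$, at $1.61\pm0.25\ \mu$m, is depleted at zero bias. The known depleted layer thus has width $W_*=1.36\ \mu$m. Beyond full depletion, the right side of Eq. (6) is

$$\frac\delta V\sqrt{\frac{L}{W_*}-1}=1.42\,\frac{\delta}{V}.$$

For $N_D=9\times10^{14}\ \mathrm{cm^{-3}}$ we have $eN_D/\epsilon=1.62\ \mathrm{V/\mu m^2}$, and the largest slope of $U$ is $\Lambda=eN_DL/\epsilon=6.66\ \mathrm{V/\mu m}$. Then $\delta=0.4\ \mathrm V+0.25\ \mu\mathrm m\times\Lambda=2.07$ V, which gives 9.8% at 30 V. For $\delta=0.1$ V the bound is 0.47%.

For the doping, take $\ell=0.5\ \mu$m. The balls lying entirely in the swept region, which extends from 1.9 to 4.1 µm, have their centers in a slab of thickness $d=1.2\ \mu$m. Eq. (8) bounds the relative root-mean-square error in this slab by

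$$\frac{3\delta}{2\ell}\,\frac{\epsilon}{eN_D}\sqrt{\frac{1/W_*-1/L}{d}},$$

which is 12% for $\delta=0.1$ V.
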